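\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\renewcommand{\thesection}{\Roman{section}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\hR}{\widehat{\mathcal{R}}}
\newcommand{\boE}{\mathbf{E}}
\newcommand{\boH}{\mathbf{H}}
\newcommand{\boT}{\mathbf{T}}
\newcommand{\boW}{\mathbf{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\la}{\langle}
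\newcommand{\ra}{\rangle}

\title{The Continuous Spectral Renormalization Group\\ by Triangular Factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The spectral renormalization group locates eigenvalues of quantum field
Hamiltonians that are not separated from the continuum. Bach, Ballesteros and
Fr\"ohlich showed that it can be organized as a flow with a continuous
parameter, along which the interaction decays exponentially. We give a short,
self-contained proof of their result, for the same sharp Feshbach--Schur map,
the same kernels and the same space of operators. Instead of iterating over
scales, we factor the Hamiltonian into an energy-lowering, a block diagonal and
an energy-raising operator. The factors solve one quadratic equation, and the
contraction principle applies to this equation uniformly in the scale. The
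Feshbach--Schur map is read off from the middle factor. The proof also doubles
the decay rate of the interaction in operator norm.
\end{abstract}

\section{Introduction}

\subsection{Historical Context and Statement of the Problem}

Since photons are massless, the eigenvalues studied in nonrelativistic quantum
electrodynamics are not isolated. Bach, Fr\"ohlich and Sigal \cite{BFS} treated
them by eliminating the states of high field energy with the Feshbach--Schur
map, rescaling, and repeating these two steps indefinitely. Versions of this
discrete scheme with smooth cutoffs were developed in \cite{BCFS,GH,FGS}.

Bach, Ballesteros and Fr\"ohlich \cite{BBF} proved that a suitable choice of the
spectral parameter turns the scheme into a semigroup indexed by $s\ge0$, each
element of which is a single Feshbach--Schur map. Their proof still passes
through the discrete iteration. The purpose of this paper is to construct the
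operator at scale $s$ directly.

\subsection{Description of the Main Results}

\noindent{\bf The Operators}
\medskip

As in \cite{BBF}, we fix $\mu,\xi\in(0,1)$ and $\rho=1/144$, and we put
$D=\{z\in\mathbb C:|z|\le\rho/2\}$. Let $H_f=\int|k|\,a^*(k)a(k)\,dk$ be the
field energy on the bosonic Fock space over $L^2(\RR^3)$, and let
$\la\cdot\ra_\Omega$ denote the vacuum expectation. We set
$\chi_s=\one[H_f\le e^{-s}\rho]$ and work in $\cH=\operatorname{Ran}\chi_0$,
where $\overline\chi_s=1-\chi_s$.

We consider sequences $w=(w_{m,n})_{m,n\ge0}$ of measurable functions
$w_{m,n}(z;r;K)$ of
\[
z\in D,\quad r\in[0,\rho],\quad
K=(k_1,\dots,k_m;\tilde k_1,\dots,\tilde k_n),\quad
\textstyle\sum|k_i|\le\rho,\quad \sum|\tilde k_j|\le\rho .
\]
They are analytic in $z$, symmetric in the $k_i$ and symmetric in the
$\tilde k_j$. The associated operator on $\cH$ is $H(z)=\sum_{m,n}W_{m,n}(z)$,
where
\[
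W_{m,n}(z)=\chi_0\int dK\,a^*(k_1)\cdots a^*(k_m)\,w_{m,n}(z;H_f;K)\,
a(\tilde k_1)\cdots a(\tilde k_n)\,\chi_0 .
\]
The basic example is $H(z)=H+z$. Writing $|K|$ for the product of the moduli of
the momenta in $K$, we define
\begin{align*}
\|w_{m,n}\|_0^{(\infty)}&=\sup_{z,r,K}|K|^{(1-\mu)/2}|w_{m,n}|,\qquad
\|w_{m,n}\|^{(\infty)}=\|w_{m,n}\|_0^{(\infty)}+\|\partial_zw_{m,n}\|_0^{(\infty)},\\
\|w_{m,n}\|^{(0)}&=\sup_{z,\;0\le r<r'\le\rho}\ \int\frac{dK}{|K|^{(3+\mu)/2}}\,
\frac{|w_{m,n}(z;r';K)-w_{m,n}(z;r;K)|}{r'-r},\\
\|w\|^{(I)}&=\sup_{m+n\ge1}\xi^{-(m+n)}
\big(\|w_{m,n}\|^{(\infty)}+\|w_{m,n}\|^{(0)}\big),\\
\|w\|^{(Z)}&=\sup_{z,r}|\partial_zw_{0,0}|,\qquad
\|w-r\|^{(F)}=\|w_{0,0}-r\|^{(0)} .
\end{align*}
The last quantity is the Lipschitz constant of $r\mapsto w_{0,0}(z;r)-r$,
uniformly in $z$.

We call $w$ \emph{admissible} if $w_{0,0}(z;0)=z$ and
\begin{equation}\label{adm}
\|w\|^{(Z)}\le2,\qquad \|w-r\|^{(F)}\le\tfrac1{20},\qquad
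\eps:=\|w\|^{(I)}\le\eps_*:=10^{-7}\rho^2e^{-12/\mu}.
\end{equation}
These are the seminorms of \cite{BBF}, except that $\|w\|^{(I)}$ carries an
extra factor $2(1-\xi)^{-2}$ there. (The functions in \cite{BBF} have a larger
domain. Restricting them, or extending ours by zero, preserves $H(z)$ and
increases no seminorm.) The initial bounds required in
\cite[Section VII.1]{BBF} are $1$, $\frac1{10}(1-\frac12e^{1/10})<0.045$ and
$\frac12 10^{-7}\rho^2e^{-2\alpha_+}$, with a constant $\alpha_+>6/\mu$. They
imply \eqref{adm}.

\medskip
\noindent{\bf The Rescaled Feshbach--Schur Map}
\medskip

Let $\Gamma_s$ be the second quantization of the dilation
$\psi(k)\mapsto e^{-3s/2}\psi(e^{-s}k)$. A bounded operator $H$ on $\cH$ belongs
to $\dom(\hR_s)$ if $\overline\chi_sH\overline\chi_s$ has a bounded inverse on
$\operatorname{Ran}\overline\chi_s$. In this case
\[
F_s(H)=\chi_sH\chi_s-\chi_sH\overline\chi_s
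(\overline\chi_sH\overline\chi_s)^{-1}\overline\chi_sH\chi_s,\qquad
\hR_s(H)=e^s\,\Gamma_sF_s(H)\Gamma_s^* .
\]

\medskip
\noindent{\bf Main Results}
\medskip

The following three statements contain Theorems I.1--I.3 of \cite{BBF}.

\begin{theorem}\label{T1}
Let $w$ be admissible. There are biholomorphic maps
$\boE_s:D\to\boE_s(D)\subset D$, $s\ge0$, with $\boE_0=\mathrm{id}$, such that
$H(\zeta)\in\dom(\hR_s)$ for all $\zeta\in\boE_s(D)$, and such that
\[
\boH_s(z):=\hR_s\big(H(\boE_s(z))\big)\qquad\text{satisfies}\qquad
\la\boH_s(z)\ra_\Omega=z .
\]
\end{theorem}

\begin{theorem}\label{T2}
The operator $\boH_s(z)$ is associated with a sequence $w_s$. Put
$\tau_s=(w_s)_{0,0}$, $\boT_s(z)=\tau_s(z;H_f)$ and $\boW_s=\boH_s-\boT_s$. For
all $s\ge0$ and $z\in D$, the spectrum of $\boT_s(z)$ is the curve
$\tau_s(z;[0,\rho])$, and
\begin{equation}\label{dec}
\|\boW_s(z)\|\le\eps\,e^{-\mu s/2},\qquad
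\|w_s-r\|^{(F)}\le\|w-r\|^{(F)}+\frac{\eps^2}{2\eps_*}.
\end{equation}
For $s\ge6/\mu$ we have in addition
\begin{equation}\label{dec2}
\|w_s\|^{(I)}\le\eps\,e^{-\mu s/4},\qquad
\|w_s\|^{(Z)}\le\|w\|^{(Z)}+\frac{\eps^2}{2\eps_*}.
\end{equation}
\end{theorem}

Fix $\alpha_-\ge6/\mu$. We call a set $\cP$ of admissible sequences
\emph{stable} if $w_s\in\cP$ for all $w\in\cP$ and $s\ge\alpha_-$. We denote by
$\fH(\cP)$ the set of the operator families $z\mapsto\boH_s(z)$ obtained from
these $w$ and $s$.

\begin{theorem}\label{T3}
For every stable $\cP$, the formula $\Phi(H,s)=\boH_s$ defines a map
$\Phi:\fH(\cP)\times[0,\infty)\to\fH(\cP)$, and
\[
\Phi(H,0)=H,\qquad \Phi(\Phi(H,s),t)=\Phi(H,s+t)\qquad(s,t\ge0).
\]
The space $H[\mathcal W_\xi]^{(0)}$ of \cite{BBF} has the form $\fH(\cP)$ with
$\cP$ stable. Another stable set consists of all admissible $w$ with
$\|w\|^{(Z)}+\eps\le2$ and $\|w-r\|^{(F)}+\eps\le\frac1{20}$.
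\end{theorem}

\subsection{Comparison with Earlier Works}

The proof in \cite{BBF} expands one step of bounded length in a Neumann series.
It Wick orders products of arbitrarily many factors, and it estimates their
difference quotients by a recursive Wick formula. It then iterates the step, and
finally shows that the outcome does not depend on the subdivision of $[0,s]$.
The present proof has none of these stages. It Wick orders a product of two
factors and applies the contraction principle once. It gives $e^{-\mu s/2}$ in
\eqref{dec}, where \cite{BBF} has $e^{-\mu s/4}$. (For small $s$,
\cite[Section VIII.2]{BBF} also records bounds on $\partial_zw_s$. They are not
part of the three theorems, and we neither use nor reprove them.)

Bach, Ballesteros and Geisler \cite{BBG} established a semigroup property for
the smooth Feshbach--Schur map. Their work concerns a different map, and kernels
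that are continuously differentiable in $r$. Results on its iteration are
announced there. Geisler \cite{Ge} showed that a large class of weighted $L^p$
norms fails to be submultiplicative under Wick ordering, and identified this as
an obstacle to a continuous formulation. The weights used below depend on $r$
and on partial sums of the photon energies, and they lie outside that class.

Several ingredients are borrowed. The normalization $\la\boH_s(z)\ra_\Omega=z$ is
the central idea of \cite{BBF}, and our quadratic equation can be regarded as an
integrated form of the differential equation written formally there. Combining a
supremum norm with an $L^1$ norm, so that a momentum integral absorbs the jump
of the cutoff, goes back to \cite{BFS}. Triangular factorization along a chain
of projections is classical \cite{GK}. Prescribing the relevant parameter at the
low scale and everything else at the high scale follows Polchinski \cite{Po}. We
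use Guichardet's description of Fock space by finite sets \cite{Gu}. What we add
is the use of the factorization to compute $F_s$, and a norm in which the
resulting equation is a contraction for all $s$.

\subsection{A Guide to the Paper}

We look for an operator $U=T+U_-+U_+$, where $T$ is a function of $H_f$, $U_-$
lowers the field energy and $U_+$ raises it, such that
\begin{equation}\label{idea}
H(\zeta)=U+U_-\,\frac{\overline\chi_s}{T}\,U_+,\qquad
\la U\ra_\Omega=e^{-s}z .
\end{equation}
The first identity is a Gaussian elimination, and it implies
$F_s(H(\zeta))=\chi_sU\chi_s$. The second one determines $\zeta=\boE_s(z)$.

Section \ref{S2} introduces the norm, and Section \ref{S3} estimates the
quadratic term of \eqref{idea} in it. Section \ref{S4} contains the block matrix
algebra. In Section \ref{S5} we solve \eqref{idea} and prove Theorems \ref{T1}
and \ref{T2}. Section \ref{S6} proves Theorem \ref{T3}.

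\section{Function Spaces}\label{S2}

\subsection{Notation}

We fix $s>0$ and write
\[
\sigma=e^{-s}\rho,\qquad\kappa=e^{1/\mu}.
\]
The letters $A,B,X,Y,Z$ denote finite subsets of $\RR^3\setminus\{0\}$. We write
$\#X$ for the cardinality and $\om(X)=\sum_{k\in X}|k|$ for the energy. For a
function $f$ on $\RR^3$ we put $f(X)=\prod_{k\in X}f(k)$. The measure $dX$ equals
$dk_1\cdots dk_n/n!$ on sets of $n$ elements and gives mass one to $\emptyset$.
Counting subsets of each size gives
\begin{equation}\label{sumint}
\int dX\sum_{Y\subset X}G(Y,X\setminus Y)=\iint dY\,dZ\;G(Y,Z)
\end{equation}
for nonnegative or integrable $G$. All sets occurring as integration variables
below have energy at most $\rho$. Through
$\psi(\{k_1,\dots,k_n\})=\sqrt{n!}\,\psi_n(k_1,\dots,k_n)$ we identify $\cH$ with
$L^2(\{\om\le\rho\},dX)$. Then $H_f$ is multiplication by $\om$, and
$(a(k)\psi)(X)=\psi(X\cup k)$.

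A \emph{kernel} is a measurable function $u(r;A,B)$ of $r\in[0,\rho]$ and of
disjoint sets $A,B$ of energy at most $\rho$, extended by zero. We identify it
with a sequence $(u_{m,n})$ by $u=m!\,n!\,u_{m,n}$ for $\#A=m$, $\#B=n$. This
discards only the null set of vanishing or coinciding momenta. We write
$u_0(r)=u(r;\emptyset,\emptyset)$, and $u^I$ for the part of $u$ with
$A\cup B\neq\emptyset$. Finally,
\[
u_-=u\,\one[\om(A)<\om(B)],\qquad u_+=u\,\one[\om(A)>\om(B)] .
\]

\subsection{The Weights}

For $\lambda\in[0,\rho]$ and $0<|k|\le\rho$ let
\[
\theta(\lambda)=\Big(\frac{\sigma+\lambda}{2\rho}\Big)^{\mu/4},\qquad
v(k)=4\xi\rho\,|k|^{(\mu-1)/2},\qquad
g(k)=\frac{\theta(|k|)}{2\xi\,|k|^{(3+\mu)/2}} .
\]
The function $\theta$ is increasing, and $\lambda^\mu\le\theta(\lambda)\le1$. We
have
\begin{equation}\label{elem}
\frac{v(k)}{|k|}\le g(k),\qquad
4\pi|k|^2v(k)g(k)=8\pi\rho\,\theta(|k|),\qquad
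\int_0^\rho\frac{\theta(\lambda)\,d\lambda}{\sigma+\lambda}\le\frac4\mu .
\end{equation}

\begin{definition}
For $r\ge0$ we put $P(r;\emptyset)=1$ and
\[
P(r;X)=v(X)\sum_{(k_1,\dots,k_n)}\ \prod_{j=1}^n\frac1{r+|k_1|+\dots+|k_j|},
\]
where the sum runs over the orderings of $X$.
\end{definition}

These are the energy denominators met when the photons of $X$ are emitted one at
a time. The product formula in \eqref{W0} is the eikonal identity familiar from
soft photon calculations.

\begin{lemma}\label{weights}
The weight $P(r;X)$ is nonincreasing in $r$. For disjoint $X,Y$ of energy at
most $\rho$, for $r,r'\ge0$ and for $0\le j\le\#X$,
\begin{gather}
P(0;X)=\prod_{k\in X}\frac{v(k)}{|k|}\le g(X),\label{W0}\\
P(r+r';X\cup Y)\le P(r;X)\,P(r';Y),\label{W1}\\
\sum_{Z\subset X,\ \#Z=j}P(r;X\setminus Z)\,P\big(r+\om(X\setminus Z);Z\big)=P(r;X),\label{W2}\\
\sum_{Z\subset X,\ \#Z=j}\frac{P(\om(X\setminus Z);Z)}{g(Z)}\le1 .\label{W3}
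\end{gather}
Moreover,
\begin{equation}\label{W4}
\int dX\,P(0;X)^2\le\kappa,\qquad\int dX\,g(X)P(\sigma;X)\le\kappa .
\end{equation}
\end{lemma}

\begin{proof}
Monotonicity is clear. Splitting the domain of integration according to the
order of the variables $t_k$ shows that
\[
P(r;X)=v(X)\int_{(0,\infty)^X}
\exp\Big(-r\max_{k\in X}t_k-\sum_{k\in X}|k|\,t_k\Big)\,dt .
\]
This gives \eqref{W1}, and with \eqref{elem} it gives \eqref{W0}. To obtain
\eqref{W2}, group the orderings of $X$ according to the set $Z$ of their last $j$
elements. Taking $r=0$ in \eqref{W2}, dividing by $P(0;X)$ and using \eqref{W0}
yields \eqref{W3}.

The first integral in \eqref{W4} is at most
$\exp\int_{|k|\le\rho}v(k)^2|k|^{-2}dk\le\exp(64\pi\rho^2/\mu)$. In the second,
the sum over orderings cancels the factor $1/n!$. We use \eqref{elem}, pass to
the variables $\lambda_j=|k_1|+\dots+|k_j|$, and bound $\theta(|k_j|)$ by
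$\theta(\lambda_j)$. The result is at most
\[
\sum_{n\ge0}\ \int_{0<\lambda_1<\dots<\lambda_n\le\rho}\
\prod_{j=1}^n\frac{8\pi\rho\,\theta(\lambda_j)\,d\lambda_j}{\sigma+\lambda_j}
\le e^{32\pi\rho/\mu}\le\kappa .\qedhere
\]
\end{proof}

\subsection{Semi-norms}

Our supremum norm allows an energy denominator for every photon but one, and the
exceptional photon may be chosen freely.

\begin{definition}
For $m+n\ge1$, let $\|u\|_{m,n}$ be the least constant such that
\begin{equation}\label{marked}
|u(r;A,B)|\le\|u\|_{m,n}\;v(k)\,P(\sigma+r;A\setminus k)\,P(\sigma+r;B\setminus k)
\end{equation}
for all $r$, all $A,B$ with $\#A=m$, $\#B=n$, and \emph{every} $k\in A\cup B$.
Put $\|u\|_{0,0}=0$. For $h>0$ let $u^h(r;A,B)=u(r+h;A,B)$ and
$\Delta_hu=(u^h-u)\one[r+h\le\rho]$. We define
\begin{gather*}
\|u\|_P=\sum_{m,n}\|u\|_{m,n},\qquad
\|u\|_g=\sup_r\iint dA\,dB\;g(A)g(B)\,|u(r;A,B)|,\\
\|u\|_\sigma=\|u\|_P+\sup_{h>0}h^{-1}\|\Delta_hu\|_g .
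\end{gather*}
Let $\cB$ be the space of kernels with $u_0(0)=0$ and $\|u\|_\sigma<\infty$.
\end{definition}

Note that $|u_0|\le\|u\|_g$, so $\|u\|_\sigma$ bounds the Lipschitz constant of
$u_0$. A Cauchy sequence in $\cB$ therefore converges pointwise, and Fatou's
lemma shows that $\cB$ is a Banach space. If a family of kernels is pointwise
analytic in a parameter and bounded in $\|\cdot\|_\sigma$, then Cauchy's formula
and Tonelli's theorem give the usual Cauchy estimates in $\|\cdot\|_\sigma$.

By \eqref{W2} with $j=1$, we have $v(k)P(r;X\setminus k)\le(r+\om(X))P(r;X)$ for
$k\in X$. Since $B\ne\emptyset$ on the support of $u_-$ and $A\neq\emptyset$ on
the support of $u_+$, \eqref{marked} implies
\begin{equation}\label{unmarked}
|u_\pm(r;A,B)|\le\|u\|_{m,n}\,\big(\sigma+r+\max\{\om(A),\om(B)\}\big)\,
P(\sigma+r;A)\,P(\sigma+r;B).
\end{equation}

\begin{lemma}\label{initial}
Let $w$ be admissible and put $\eta=33\eps/\rho$. For every $\zeta\in D$,
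\[
\|w^I(\zeta)\|_\sigma\le\eta,\qquad
\|w(\zeta)-r\|_\sigma\le\tfrac1{20}+\eta\le\tfrac1{12},
\]
where $r$ stands for the kernel of $H_f$.
\end{lemma}

\begin{proof}
Let $N=m+n\ge1$. Every denominator in \eqref{marked} is at most $3\rho$, so the
weight on its right side is at least $v(A)v(B)\,m!\,n!\,N^{-1}(3\rho)^{1-N}$. On
the other hand, $|w|\le\eps\,m!\,n!\,(4\rho)^{-N}v(A)v(B)$. Hence
\[
\|w(\zeta)\|_P\le\frac{\eps}{3\rho}\sum_{N\ge1}(N+1)N\Big(\frac34\Big)^N
=\frac{32\eps}{\rho}.
\]
Since $\theta\le1$, we also have
$h^{-1}\|\Delta_hw^I(\zeta)\|_g\le\eps\sum_{m+n\ge1}2^{-m-n}=3\eps$.
\end{proof}

\section{The Space of Operators}\label{S3}

\subsection{Basic Estimates}

The operator of a kernel $u$ is given, for $\psi,\psi'\in\cH$, by
\begin{equation}\label{op}
\la\psi,\Op(u)\psi'\ra=\iiint dZ\,dA\,dB\;
\overline{\psi(Z\cup A)}\,u(\om(Z);A,B)\,\psi'(Z\cup B).
\end{equation}
Thus $H(z)=\Op(w(z))$. We first recall a standard bound. For
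$f(k)=|k|^{(\mu-1)/2}\one[|k|\le\rho]$, the Cauchy--Schwarz inequality gives
\[
\|a(f)\psi\|\le\big\||k|^{-1/2}f\big\|_2\,\|H_f^{1/2}\psi\|
\le\sqrt{4\pi}\,\rho\,\|\psi\|\le\tfrac1{40}\|\psi\| .
\]
Since $|\la\psi,W_{m,n}\psi'\ra|\le\|w_{m,n}\|_0^{(\infty)}
\big\la a(f)^m|\psi|,a(f)^n|\psi'|\big\ra$, it follows that
\begin{equation}\label{mono}
\|W_{m,n}\|\le40^{-(m+n)}\|w_{m,n}\|_0^{(\infty)} .
\end{equation}
In particular, $\|\partial_zH(z)\|\le3$ for admissible $w$.

\begin{lemma}\label{schur}
If $|u(r;A,B)|\le c_{m,n}P(\sigma+r;A)P(\sigma+r;B)$ for $\#A=m$, $\#B=n$, then
$\|\Op(|u|)\|\le\kappa\sum_{m,n}c_{m,n}$, and the same bound holds for $\Op(u)$.
\end{lemma}

\begin{proof}
Fix $m,n$. In \eqref{op}, apply the Cauchy--Schwarz inequality with the factor
$(g(B)/g(A))^{1/2}$ attached to $\psi$ and its inverse attached to $\psi'$. By
\eqref{sumint}, \eqref{W3} and \eqref{W4},
\[
\iiint_{\#A=m}dZ\,dA\,dB\;|\psi(Z\cup A)|^2\,\frac{P(\om(Z);A)}{g(A)}\,
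g(B)P(\sigma;B)\le\kappa\|\psi\|^2 .
\]
The same holds for $\psi'$. Now sum over $m,n$.
\end{proof}

\subsection{The Composition Formula}

For a function $\vp$ on $[0,\rho]$, extended by zero, put
\[
|\vp|_\infty=\sup_\lambda(\sigma+\lambda)|\vp(\lambda)|,\qquad
|\vp|_1=\int_0^\rho(\sigma+\lambda)\,\theta(\lambda)\,|\vp(\lambda)|\,d\lambda .
\]

\begin{definition}
If $\|u\|_P$, $\|u'\|_P$ and $|\vp|_\infty$ are finite, we define
\begin{multline}\label{star}
(u\star_\vp u')(r;A,B)=\sum_{\substack{A=A_1\sqcup A_2\\ B=B_1\sqcup B_2}}\int dY\;
u_-\big(r+\om(A_2);A_1,B_1\cup Y\big)\\
\cdot\vp(\lambda)\;u'_+\big(r+\om(B_1);A_2\cup Y,B_2\big),
\end{multline}
where $\lambda=r+\om(A_2)+\om(B_1)+\om(Y)$.
\end{definition}

For each of the two kernels in \eqref{star}, the prefactor in \eqref{unmarked}
equals $\sigma+\lambda$. Either of them can therefore absorb $\vp(\lambda)$. By
\eqref{unmarked} and \eqref{W1}, the integrand is at most $P(0;Y)^2$ times a
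constant that depends only on $A$, $B$ and bounds for the three seminorms. So the
integral converges, and it preserves analytic dependence on parameters.

The next lemma is Wick's theorem for two factors (compare \cite{BFS,Ge}).

\begin{lemma}\label{wick}
$\Op(u_-)\,\vp(H_f)\,\Op(u'_+)=\Op(u\star_\vp u')$.
\end{lemma}

\begin{proof}
By \eqref{op} and \eqref{sumint},
\[
(\Op(u)\psi)(X)=\sum_{A_1\subset X}\int dB'\;
u\big(\om(X\setminus A_1);A_1,B'\big)\,\psi\big((X\setminus A_1)\cup B'\big).
\]
Apply this formula to $u_-$ and then to $u'_+$. The set created by $u'_+$ is a
subset of $(X\setminus A_1)\cup B'$. Write it as $A_2\cup Y$, with
$A_2\subset X\setminus A_1$ and $Y\subset B'$, and put $B_1=B'\setminus Y$. Let
$B_2$ be the set annihilated by $u'_+$. Use \eqref{sumint} to replace $B'$ by
$(B_1,Y)$, and again to replace $(B_1,B_2)$ by $B$. This gives \eqref{star} with
$r=\om(X\setminus A)$. The rearrangement is allowed because $\Op(|u_-|)$ and
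$\Op(|u'_+|)$ are bounded, by \eqref{unmarked} and Lemma \ref{schur}.
\end{proof}

\subsection{Estimates for the Composition}

The following lemma is the main estimate. Its constants do not depend on $s$.

\begin{lemma}\label{prod}
We have
\begin{align}
\|u\star_\vp u'\|_P&\le2\kappa\,|\vp|_\infty\,\|u\|_P\|u'\|_P,\label{Pa}\\
\|u\star_\vp u'\|_g&\le\kappa^2\,|\vp|_\infty\,
\min\big\{\|u\|_g\|u'\|_P,\ \|u\|_P\|u'\|_g\big\},\label{Pb}\\
\|u\star_\vp u'\|_g&\le\kappa^5\,|\vp|_1\,\|u\|_P\|u'\|_P.\label{Pc}
\end{align}
\end{lemma}

\begin{proof}
In \eqref{star} write $m_i=\#A_i$, $n_i=\#B_i$ and $p=\#Y$.

\emph{Proof of \eqref{Pa}.} Fix $k\in A\cup B$, and write $X^\circ=X\setminus k$
and $\hat r=\sigma+r$. The photon $k$ belongs to exactly one of the two kernels.
Apply \eqref{marked} to that kernel and \eqref{unmarked} to the other. By
\eqref{W1} and monotonicity, the integrand is at most
\begin{multline*}
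|\vp|_\infty\,\|u\|_{m_1,n_1+p}\,\|u'\|_{m_2+p,n_2}\;v(k)\,P(0;Y)^2\\
\cdot P(\hat r;A_2^\circ)\,P\big(\hat r+\om(A_2^\circ);A_1^\circ\big)\;
P(\hat r;B_1^\circ)\,P\big(\hat r+\om(B_1^\circ);B_2^\circ\big).
\end{multline*}
Fix the cardinalities, and fix which of the two kernels contains $k$. By
\eqref{W2}, the sum of the second line over the corresponding partitions is at
most $P(\hat r;A^\circ)P(\hat r;B^\circ)$. Therefore
\[
\|u\star_\vp u'\|_{m,n}\le2|\vp|_\infty\sum_{p\ge0}\int_{\#Y=p}dY\,P(0;Y)^2
\sum_{\substack{m_1+m_2=m\\ n_1+n_2=n}}\|u\|_{m_1,n_1+p}\,\|u'\|_{m_2+p,n_2}.
\]
Sum over $m,n$ and use \eqref{W4}.

\emph{Proof of \eqref{Pb}.} By \eqref{sumint}, we must integrate the modulus of
the integrand in \eqref{star} over the five sets $A_1,A_2,B_1,B_2,Y$, with the
weight $g(A_1)g(A_2)g(B_1)g(B_2)$. By \eqref{unmarked} and \eqref{W1},
\[
|\vp(\lambda)\,u'_+|\le|\vp|_\infty\,\|u'\|_{m_2+p,n_2}\,
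P(\sigma;A_2)\,P(\om(B_1);Y)\,P(\sigma;B_2).
\]
Use \eqref{sumint} to merge $B_1$ and $Y$ into $Z=B_1\cup Y$. Applying \eqref{W3}
for each $p$ gives
\[
\sum_{Y\subset Z}\|u'\|_{m_2+\#Y,n_2}\;g(Z\setminus Y)\,P(\om(Z\setminus Y);Y)
\le\|u'\|_P\,g(Z).
\]
The integral of $g(A_1)g(Z)|u(r+\om(A_2);A_1,Z)|$ over $A_1$ and $Z$ is at most
$\|u\|_g$. The integrals over $A_2$ and $B_2$ then give $\kappa^2$, by
\eqref{W4}. This proves the first bound. The second follows by exchanging
creation and annihilation variables, which reverses the order of the kernels in
\eqref{star}.

\emph{Proof of \eqref{Pc}.} We estimate the same fivefold integral. Since
$A_2\cup Y\ne\emptyset$, \eqref{unmarked}, \eqref{marked} and \eqref{W1} give
\begin{align*}
|u_-|&\le\|u\|_P\,(\sigma+\lambda)\,P(\sigma;A_1)P(\sigma;B_1)P(0;Y),\\
|u'_+|&\le\|u'\|_P\sum_{q\in A_2\cup Y}v(q)\,
P(\sigma;A_2\setminus q)P(0;Y\setminus q)P(\sigma;B_2).
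\end{align*}
By \eqref{sumint}, $q$ becomes a separate integration variable. If $q\in A_2$, it
carries the weight $v(q)g(q)$. If $q\in Y$, it carries
$v(q)^2/|q|\le v(q)g(q)$. We integrate over $q$ first. As $\lambda-|q|$ is
nonnegative and independent of $q$, \eqref{elem} gives in both cases
\[
\int dq\;v(q)g(q)\,(\sigma+\lambda)|\vp(\lambda)|\le8\pi\rho\,|\vp|_1 .
\]
Each of the five remaining integrals is at most $\kappa$ by \eqref{W4}, and
$2\cdot8\pi\rho<1$.
\end{proof}

\section{The Feshbach--Schur Map}\label{S4}

In this section $s,t\ge0$ are arbitrary, and all operators are bounded.

\begin{definition}
A \emph{factorization of $H$ at scale $s$ with bound $c<1$} is an identity
\[
H=(1+C_-)(F+G)(1+C_+),
\]
where $F=\chi_sF\chi_s$, the operator $G=\overline\chi_sG\overline\chi_s$ is
invertible on $\operatorname{Ran}\overline\chi_s$, $C_-\chi_s=0=\chi_sC_+$, and
$\|C_\pm\|\le c$.
\end{definition}

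Part (ii) of the next lemma is a form of the quotient formula for Schur
complements \cite{CH}.

\begin{lemma}\label{alg}
Let $H$ have a factorization at scale $s$ with bound $c$.
\begin{itemize}
\item[(i)] $H\in\dom(\hR_s)$ and $F_s(H)=F$.
\item[(ii)] If $\hR_s(H)$ has a factorization at scale $t$ with bound $c'<1-c$,
then $H$ has one at scale $s+t$ with bound $c+c'$, and
$\hR_{s+t}(H)=\hR_t(\hR_s(H))$.
\item[(iii)] If $\widetilde H$ also has a factorization at scale $s$, and both
bounds are at most $\frac1{20}$, then
\[
\big|\la F-\widetilde F\ra_\Omega-\la H-\widetilde H\ra_\Omega\big|
\le\tfrac19\|H-\widetilde H\| .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) With respect to
$\operatorname{Ran}\chi_s\oplus\operatorname{Ran}\overline\chi_s$,
\[
H=\begin{pmatrix}1&b_-\\0&d_-\end{pmatrix}
\begin{pmatrix}F&0\\0&G\end{pmatrix}
\begin{pmatrix}1&0\\b_+&d_+\end{pmatrix}
=\begin{pmatrix}F+b_-Gb_+&b_-Gd_+\\ d_-Gb_+&d_-Gd_+\end{pmatrix}.
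\]
Since $\|d_\pm-1\|<1$, the lower right block is invertible. The Schur complement
is $F$.

(ii) Undoing the dilation gives $F=(1+C'_-)(F'+G')(1+C'_+)$. The primed operators
act in $\operatorname{Ran}\chi_s$, are extended by zero, and refer to the
projection $\chi_{s+t}$. Since $C'_-G=GC'_+=0$ and $C_-C'_-=C'_+C_+=0$,
\[
H=(1+C_-+C'_-)\big(F'+(G'+G)\big)(1+C_++C'_+).
\]
By (i), $F_{s+t}(H)=F'=e^{-s}\Gamma_s^*F_t(\hR_s(H))\Gamma_s$, which is the
claim.

(iii) We have $\chi_s(1+C_-)^{-1}H=F=F(1+\widetilde C_+)^{-1}$, and likewise
$\widetilde H(1+\widetilde C_+)^{-1}\chi_s=\widetilde F=(1+C_-)^{-1}\widetilde F$.
Hence
\[
F-\widetilde F=\chi_s(1+C_-)^{-1}(H-\widetilde H)(1+\widetilde C_+)^{-1}\chi_s .
\]
Each inverse differs from $1$ by at most $\frac1{19}$ in norm, and
$(\frac{20}{19})^2-1<\frac19$.
\end{proof}

\section{The Renormalization Map}\label{S5}

Let $w$ be admissible and $s>0$. Recall that $\eta=33\eps/\rho$, and put
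$b=1300\,\kappa^6\eta^2$. Since $\eps\le\eps_*=10^{-7}\rho^2\kappa^{-12}$ and
$\kappa\ge e$, we have
\begin{equation}\label{num}
24\kappa\eta\le\frac1{40},\qquad
b\le10^{-3}\frac{\eps^2}{\eps_*}\le10^{-3}\eps\le\frac\eta4 .
\end{equation}

\subsection{The Fixed Point Equation}

Let $\cU$ be the open disc
$|x|<\frac\sigma2+\frac14\min\{\sigma,\rho-\sigma\}$. It contains $e^{-s}D$, and
its points satisfy
\begin{equation}\label{disc}
|x|<\tfrac34\sigma,\qquad\tfrac\rho2-|x|>\tfrac14(\rho-\sigma).
\end{equation}

\begin{theorem}\label{fix}
There are analytic maps $y:\cU\to\cB$ and $\zeta:\cU\to D$, with
$\|y(x)\|_\sigma\le b$ and $|\zeta(x)-x|\le b(\rho-\sigma)$, such that
\[
u=w(x)+y(x)\qquad\text{and}\qquad\vp=\one_{(\sigma,\rho]}/u_0
\]
satisfy $\|u\|_P\le2\eta$, $|\vp|_\infty\le12$ and
\begin{equation}\label{eq}
u+u\star_\vp u=w(\zeta(x)),\qquad u_0(0)=x .
\end{equation}
\end{theorem}

\begin{proof}
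If $\eps=0$, take $y=0$ and $\zeta(x)=x$. Otherwise, let $x\in\cU$ and $y\in\cB$
with $\|y\|_\sigma\le\eta$. Put $u=w(x)+y$, define $\vp$ as in the statement, and
set
\[
\nu=(u\star_\vp u)_0(0),\qquad\Psi_x(y)=w(x+\nu)-w(x)-u\star_\vp u .
\]
The normalization of $w$ gives $u_0(0)=x$ and $\Psi_x(y)_0(0)=0$. A fixed point
of $\Psi_x$ solves \eqref{eq} with $\zeta=x+\nu$.

\emph{Step 1: the function $\vp$.} By Lemma \ref{initial},
$\|u^I\|_\sigma\le2\eta$, and the Lipschitz constant of $u_0(r)-r$ is at most
$\frac1{20}+\eta\le\frac1{12}$. For $\sigma<\lambda\le\rho$, \eqref{disc} gives
\[
|u_0(\lambda)|\ge\tfrac{11}{12}\lambda-\tfrac34\sigma\ge\tfrac1{12}(\sigma+\lambda).
\]
Hence $|\vp|_\infty\le12$ and $|\vp|_1\le12(\rho-\sigma)$. Let
$\vp^h(\lambda)=\vp(\lambda+h)$. The set where exactly one of $\vp^h$ and $\vp$
is nonzero has measure at most $2h$. Where both are nonzero,
$|\vp^h-\vp|\le156h(\sigma+\lambda)^{-2}$. By \eqref{elem} and
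$1/\mu\le\kappa/e$,
\[
|\vp^h-\vp|_1\le24h+624h/\mu\le250\,\kappa h .
\]

\emph{Step 2: the size of $\Psi_x(y)$.} For $r+h\le\rho$ we have the product rule
\[
\Delta_h(u\star_\vp u)=(\Delta_hu^I)\star_{\vp^h}u^h
+u\star_{\vp^h}(\Delta_hu^I)+u\star_{\vp^h-\vp}u .
\]
Shifting by $h$ increases neither $\|\cdot\|_P$ nor $|\cdot|_\infty$. We apply
\eqref{Pa} to $u\star_\vp u$, \eqref{Pb} to the first two terms above, and
\eqref{Pc} to the third. This gives
\[
\|u\star_\vp u\|_\sigma\le(24\kappa+24\kappa^2+250\kappa^6)(2\eta)^2
\le1200\,\kappa^6\eta^2 .
\]
Also by \eqref{Pc},
\[
|\nu|\le48\kappa^5\eta^2(\rho-\sigma)\le b(\rho-\sigma)\le\tfrac18(\rho-\sigma).
\]
By \eqref{disc}, the segment from $x$ to $x+\nu$ lies in $D$, at distance at
least $(\rho-\sigma)/8$ from its boundary. Cauchy's estimate for $w(\cdot)-r$ and
Lemma \ref{initial} yield
\[
\|w(x+\nu)-w(x)\|_\sigma\le\frac1{12}\cdot\frac{8|\nu|}{\rho-\sigma}
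\le32\,\kappa^5\eta^2 .
\]
Thus $\Psi_x(y)$ is well defined, and $\|\Psi_x(y)\|_\sigma\le b\le\eta/4$.

\emph{Step 3: contraction.} We use the familiar fact that an analytic map of a
ball into a much smaller ball is a contraction (compare \cite{EH}). Let
$y,y'\in\cB$ with $\|y\|_\sigma\le\eta/4$ and $\|y'\|_\sigma=1$. The function
$\vartheta\mapsto\Psi_x(y+\vartheta y')$ is analytic for $|\vartheta|<3\eta/4$
and bounded by $\eta/4$. So its derivative at $0$ has norm at most $1/3$.
Integrating along segments, we see that $\Psi_x$ is a contraction of the ball
$\|y\|_\sigma\le\eta/4$, with constant $1/3$. Its fixed point $y(x)$ is the
uniform limit of the iterates $\Psi_x^j(0)$, which are analytic in $x$. Hence $y$
and $\zeta$ are analytic.
\end{proof}

\subsection{The Renormalization of the Spectral Parameter}

\begin{lemma}\label{fact}
For $x\in\cU$, the operator $H(\zeta(x))$ has a factorization at scale $s$ with
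bound $\frac1{40}$ and with $F=\chi_s\Op(u)\chi_s$.
\end{lemma}

\begin{proof}
Put $T=u_0(H_f)$ and $U_\pm=\Op(u_\pm)$. The pairs
$(A,B)\ne(\emptyset,\emptyset)$ with $\om(A)=\om(B)$ form a null set, so
$\Op(u)=T+U_-+U_+$. Since $U_-$ lowers the energy and $U_+$ raises it,
\[
F=\chi_sT+U_-\chi_s+\chi_sU_+ .
\]
Let $G=\overline\chi_sT$, $C_-=U_-\vp(H_f)$ and $C_+=\vp(H_f)U_+$. On
$\operatorname{Ran}\overline\chi_s$ the inverse of $G$ is $\vp(H_f)$, and
$C_-\chi_s=0=\chi_sC_+$. By Lemma \ref{wick} and \eqref{eq},
\begin{align*}
(1+C_-)(F+G)(1+C_+)
&=F+G+U_-\overline\chi_s+\overline\chi_sU_++U_-\vp(H_f)U_+\\
&=\Op(u)+\Op(u\star_\vp u)=H(\zeta(x)).
\end{align*}
The kernels of $C_-$ and $C_+$ are $u_-\,\vp(r+\om(B))$ and $\vp(r+\om(A))\,u_+$.
By \eqref{unmarked}, Lemma \ref{schur} and \eqref{num}, we get
$\|C_\pm\|\le\kappa|\vp|_\infty\|u\|_P\le24\kappa\eta\le\frac1{40}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
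For $s=0$ we take $\boE_0=\mathrm{id}$, with the trivial factorization $F=H$. For
$s>0$ we define
\[
\boE_s(z)=\zeta(e^{-s}z)
\]
on the open disc $e^s\cU\supset D$. By Lemmas \ref{fact} and \ref{alg}(i),
$H(\boE_s(z))\in\dom(\hR_s)$ and
\begin{equation}\label{Hs}
\boH_s(z)=e^s\,\Gamma_s\chi_s\Op\big(w(e^{-s}z)+y(e^{-s}z)\big)\chi_s\Gamma_s^* .
\end{equation}
In particular $\la\boH_s(z)\ra_\Omega=e^su_0(0)=z$. This identity recovers $z$
from $\boE_s(z)$. So the analytic map $\boE_s$ is injective, and therefore
biholomorphic onto its image.
\end{proof}

\subsection{Analysis of the Renormalized Kernels}

\begin{proof}[Proof of Theorem \ref{T2}]
The case $s=0$ follows from \eqref{mono}. Let $s>0$, write $N=m+n$, and define
\[
(Sf)_{m,n}(r;K)=e^{s-3Ns/2}f_{m,n}(e^{-s}r;e^{-s}K).
\]
A change of variables shows that $e^s\Gamma_s\chi_s\Op(f)\chi_s\Gamma_s^*=\Op(Sf)$
and that
\begin{equation}\label{scal}
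\begin{split}
\|(Sf)_{m,n}\|_0^{(\infty)}&\le e^{(1-N)s}e^{-\mu Ns/2}\|f_{m,n}\|_0^{(\infty)},\\
\|(Sf)_{m,n}\|^{(0)}&\le e^{-\mu Ns/2}\|f_{m,n}\|^{(0)} .
\end{split}
\end{equation}
By \eqref{Hs}, $\boH_s$ is associated with $w_s=w'+w''$, where
$w'(z)=Sw(e^{-s}z)$ and $w''(z)=Sy(e^{-s}z)$. Both are analytic in a neighborhood
of $D$. The first term is a pure rescaling, and it satisfies
\[
\|w'\|^{(I)}\le\eps e^{-\mu s/2},\qquad\|w'\|^{(Z)}\le\|w\|^{(Z)},\qquad
\|w'-r\|^{(F)}\le\|w-r\|^{(F)} .
\]

For the second term we use $\|y\|_\sigma\le b$. The denominators in
\eqref{marked} are at least $\sigma$, and $\theta\ge\frac12e^{-\mu s/4}$. For
$N\ge1$ this gives
\[
\|y_{m,n}\|_0^{(\infty)}\le b\,(4\xi\rho)^N\sigma^{1-N},\qquad
\|y_{m,n}\|^{(0)}\le b\,(4\xi e^{\mu s/4})^N .
\]
By \eqref{scal}, uniformly in $z\in e^s\cU$,
\begin{equation}\label{rem}
\|w''_{m,n}\|_0^{(\infty)}\le\rho b\,(4\xi e^{-\mu s/2})^N,\qquad
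\|w''_{m,n}\|^{(0)}\le b\,(4\xi e^{-\mu s/4})^N .
\end{equation}
These two bounds also hold for $N=0$, because $y_0$ vanishes at $0$ and has
Lipschitz constant at most $b$. With \eqref{num}, this proves the second
inequality in \eqref{dec}. In particular $\tau_s(z;\cdot)$ is continuous, and the
spectral mapping theorem gives the spectrum of $\boT_s(z)$. By \eqref{mono},
\[
\|\boW_s(z)\|\le(\eps+b)\,e^{-\mu s/2}\sum_{N\ge1}(N+1)10^{-N}\le\eps\,e^{-\mu s/2}.
\]

Now let $s\ge6/\mu$. Then $e^s\cU$ is the disc of radius $3\rho/4$. By Cauchy's
estimate, $\partial_zw''_{m,n}$ obeys on $D$ the first bound in \eqref{rem},
multiplied by $4/\rho$. For $N=0$ this gives $\|w''\|^{(Z)}\le4b$. Since
$4e^{-\mu s/4}\le4e^{-3/2}<1$, we also obtain
\[
\|w_s\|^{(I)}\le\eps e^{-\mu s/2}+(\rho+5)\,b\cdot4e^{-\mu s/4}
\le\big(e^{-3/2}\eps+24b\big)e^{-\mu s/4}.
\]
Together with \eqref{num}, these two bounds prove \eqref{dec2}.
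\end{proof}

\section{The Renormalization Flow}\label{S6}

\subsection{The Semigroup Property}

\begin{lemma}\label{uniq}
Let $w$ be admissible, $s\ge0$ and $z\in D$. Then $\boE_s(z)$ is the only
$\zeta\in D$ such that $H(\zeta)$ has a factorization at scale $s$ with bound
$\frac1{20}$ and $\la\hR_s(H(\zeta))\ra_\Omega=z$. In particular, $\boE_s$ and
$\boH_s$ depend only on the operator family $H(\cdot)$.
\end{lemma}

\begin{proof}
The point $\boE_s(z)$ has both properties, by Lemma \ref{fact} and Theorem
\ref{T1}. Suppose that $\zeta$ and $\tilde\zeta$ have them. Since
$\la H(\zeta)\ra_\Omega=\zeta$ and $\|\partial_zH\|\le3$, Lemma \ref{alg}(iii)
gives $|\zeta-\tilde\zeta|\le\frac13|\zeta-\tilde\zeta|$.
\end{proof}

\begin{lemma}\label{semi}
Suppose that $w$ and $w_s$ are admissible, and let $\boE'_t$ and $\boH'_t$ be
constructed from $w_s$. Then $\boE_{s+t}=\boE_s\circ\boE'_t$ and
$\boH_{s+t}=\boH'_t$ for all $t\ge0$.
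\end{lemma}

\begin{proof}
Let $z\in D$ and $\zeta=\boE_s(\boE'_t(z))$. The operator $H(\zeta)$ has a
factorization at scale $s$, and $\hR_s(H(\zeta))=\boH_s(\boE'_t(z))$ has one at
scale $t$, both with bound $\frac1{40}$. By Lemma \ref{alg}(ii), $H(\zeta)$ has a
factorization at scale $s+t$ with bound $\frac1{20}$, and
$\hR_{s+t}(H(\zeta))=\boH'_t(z)$. The vacuum expectation of this operator is $z$.
So $\zeta=\boE_{s+t}(z)$ by Lemma \ref{uniq}.
\end{proof}

\begin{remark}\label{same}
Under the hypotheses of \cite{BBF}, our $\boE_s$ and $\boH_s$ are the objects
constructed there. For $s\le\alpha_+$, that paper takes the unique solution of
$\la\hR_s(H(\zeta))\ra_\Omega=z$ with $|\zeta|\le e^{-\iota s}\rho/2$, where
$\iota=1-1/(10\alpha_+)$. Our solution lies in this disc, because Theorem
\ref{fix} and $b\le\eps\le10^{-7}e^{-2\alpha_+}$ give
\[
|\boE_s(z)-e^{-s}z|\le b\rho s\le\frac{e^{-\alpha_+}\rho s}{20\alpha_+}
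\le\frac\rho2\big(e^{-\iota s}-e^{-s}\big).
\]
For larger $s$, such steps are composed in \cite{BBF}, and Lemma \ref{semi}
applies.
\end{remark}

\subsection{The Flow Operator}

\begin{proof}[Proof of Theorem \ref{T3}]
An element of $\fH(\cP)$ is the family $\boH_\alpha$ of some $w\in\cP$, with
$\alpha\ge\alpha_-$. Its kernel $w_\alpha$ lies in $\cP$, so it is admissible. By
Lemmas \ref{uniq} and \ref{semi}, $\Phi(\boH_\alpha,s)$ is well defined and equals
$\boH_{\alpha+s}\in\fH(\cP)$. This proves invariance and the semigroup law.

The last set in the theorem is stable by Theorem \ref{T2}. Indeed, for
$s\ge6/\mu$ the interaction seminorm drops to at most $\eps/2$, while each of the
other two seminorms grows by at most $\eps/2$.

It remains to treat the space of \cite{BBF}, whose definition we recall from
Sections VII.1 and VIII.3 there. Let $\alpha_+\ge2\alpha_-$. To every sequence
$0=s_0<s_1<\cdots$ with increments in $[\alpha_-,\alpha_+]$ are attached nested
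choices of radii, defining polydiscs indexed by $\ell\ge0$. The $\ell$-th
polydisc consists of the normalized $w$ with
\[
\frac{2\|w\|^{(I)}}{(1-\xi)^2}\le\epsilon_I^{(0)}e^{-\mu s_\ell/4},\qquad
\|w\|^{(Z)}\le\epsilon_Z^{(\ell)},\qquad\|w-r\|^{(F)}\le\epsilon_F^{(\ell)} .
\]
Here $\epsilon_I^{(0)}\le\eps_*$. The radii $\epsilon_Z^{(\ell)}\le2$ and
$\epsilon_F^{(\ell)}\le\frac1{20}$ are determined by their initial values and by
$s_0,\dots,s_{\ell}$. By their definition, each of them grows by at least
$10^{-7}e^{-\mu s_\ell/2}$ from $\ell$ to $\ell+1$. Let $\cP$ be the union of all
these polydiscs. In view of Remark \ref{same}, $H[\mathcal W_\xi]^{(0)}$ is the
set of the families $\boH_\alpha$ with $w\in\cP$ and
$\alpha\in[\alpha_-,\alpha_+]$.

Let $w$ lie in the $\ell$-th polydisc and let $s\ge\alpha_-$. Since
$\alpha_+\ge2\alpha_-$, we can continue $s_0,\dots,s_\ell$ so that
$s_{\ell'}=s_\ell+s$ for some $\ell'>\ell$. We have
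\[
\frac{\eps^2}{2\eps_*}\le\eps_*e^{-\mu s_\ell/2}\le10^{-7}e^{-\mu s_\ell/2},
\]
so Theorem \ref{T2} places $w_s$ in the $\ell'$-th polydisc. Thus $\cP$ is
stable. Finally, if $s>\alpha_+$, then $w_{s-\alpha_-}\in\cP$, and by Lemma
\ref{semi} a step of length $\alpha_-$ takes this sequence to $\boH_s$. Hence
$\fH(\cP)=H[\mathcal W_\xi]^{(0)}$.
\end{proof}

\end{document}
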